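\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\Oh}{\widehat\Omega}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\begin{center}{\LARGE\bf The two-point problem for the Schr\"odinger equation in a prescribed pressure field}\end{center}
\begin{center}
Claude\\
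Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We look for a solution of the Schr\"odinger equation on the flat torus, with a given smooth potential $P(x,t)$, whose probability densities at the times $0$ and $T$ are prescribed. We prove that any two continuous positive densities are connected by a continuum of {\em exact} $L^2$ solutions, provided $\hbar$ is small and $2\pi\hbar T$ is irrational. As $\hbar\to0$, the solutions can be chosen to converge to the optimal transportation for the Lagrangian $|v|^2/2+P$.

None of the three conditions (positivity, smallness, irrationality) can be dropped. Even for smooth densities it may happen that no solution has any Sobolev regularity. The proof is a random form of convex integration.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let $\Omega=\R^n/\Z^n$ and let $P$ be a smooth real function on $\Omega\times[0,T]$. Given probability densities $\rho_0,\rho_1$ on $\Omega$, the {\it two-point problem} asks for a solution of
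\be\label{schro} i\hbar\psi_t=-\frac{\hbar^2}{2}\Delta_x\psi-P\psi \ee
with $|\psi(\cdot,0)|^2=\rho_0$ and $|\psi(\cdot,T)|^2=\rho_1$. If $U$ is the unitary propagator of \eqref{schro} from $0$ to $T$, we thus seek $\psi\in L^2(\Omega)$ such that
$$ |\psi|^2=\rho_0\ ,\qquad |U\psi|^2=\rho_1\qquad\text{a.e. on }\Omega. \eqno{({\bf S})}$$
Up to the normalization of \eqref{schro}, this is the question with which Wolansky opens [W]. He leaves it open and studies its formal limit as $\hbar\to0$, which is the Monge--Kantorovich problem for the Lagrangian $|v|^2/2+P(x,t)$. Here we solve the original problem and justify the limit.

Problem ({\bf S}) is one real equation for one real unknown, the initial phase. Put
$$\theta:=2\pi\hbar T .$$
For $P=0$, the linearization at $\psi=1$ is the Fourier multiplier $2\sin(\pi\theta|m|^2)$, $m\in\Z^n$. It has no bounded inverse for any $\theta$, even modulo constants. So an approximate solution cannot simply be corrected by the inverse function theorem, and there is no spare unknown to absorb the error.

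\subsection{Historical Background}
The limit problem is well understood. After Brenier's theorem [B] for the quadratic cost and the treatment of mechanical Lagrangians in [W], Bernard and Buffoni [BB] settled the case of Tonelli Lagrangians on compact manifolds. The analogue of ({\bf S}) for the heat equation, the Schr\"odinger bridge problem, is also well understood, because it is convex [L].

For the free equation on $\R^n$, ({\bf S}) amounts to prescribing the moduli of a function and of its Fourier transform. This is the setting of Pauli's problem. Its literature deals mainly with uniqueness, for data which are assumed to come from a wave function; see [J], [PRT] and the references there. The existence question arises in optics as beam shaping. Gemmer, Venkataramani, Durfee and Moloney [G] construct approximate solutions by stationary phase and bound the error from below by the uncertainty principle. Swan, Torchylo, Van de Graaff, Rudolph and Hogan [Sw] obtain approximate solutions from optimal transportation.

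The closest exact result is finite dimensional. Idel and Wolf [IW] showed, by symplectic topology, that each unitary matrix maps some vector with unimodular entries to another such vector. This corresponds to uniform densities. We know of no earlier theorem giving exact solutions of ({\bf S}) for general densities.

\subsection{Objectives and main results}
We prove the following, for continuous densities and irrational $\theta$.
\begin{description}
\item{1)} If $\rho_0,\rho_1$ are positive and $\hbar$ is small, then ({\bf S}) has a continuum of solutions, no two of them proportional.
\item{2)} The solutions can be chosen so that $|\psi(\cdot,t)|^2dx$ converges, as $\hbar\to0$, to the optimal orbit of measures of [W]. Any other superposition of classical orbits which connects $\rho_0$ to $\rho_1$ and has non-conjugate end points is also such a limit.
\item{3)} If the densities are close to $1$, then no smallness of $\hbar$ is needed. The required closeness depends only on $n$.
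\end{description}
Examples with $P=0$ show that the hypotheses are needed. The precise statements are in section~\ref{mainresults}.

All three results follow from Theorem~\ref{flex}, which turns an approximate solution with a little spare mass into an exact one. The spare mass is spent on a random walk of high frequency. Its increments are almost orthogonal to the wave function, at each point, at both times $0$ and $T$. To leading order this only adds a constant to the two densities. However, it also randomizes the two phases, and the linearized problem then behaves as if it were damped. The damped problem has no small divisors and can be solved explicitly. Its solution tells us how to bias the walk so that the error decreases.

The iteration on subsolutions follows Nash [N] and De Lellis and Sz\'ekelyhidi [DS]. Filling a concentrated deficit by random terms goes back to Kahane's ultraflat polynomials [K]. To keep a Gaussian walk inside a convex set we borrow from discrepancy theory [LM], [R]. The averaging argument is a version of Lindeberg's replacement method.

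Section~\ref{algebra} introduces the algebra which describes high frequencies, and section~\ref{gauss} constructs the increments. The walk is defined in \ref{walk} and analyzed in \ref{aux}. The main results are deduced in \ref{final}. Three independent proofs are left to the Appendix.

\begin{center}{\bf List of symbols and definitions}\end{center}
\begin{itemize}
\item $\Oh=\Omega\times\{0,1\}$, with Lebesgue measure $|\cdot|$ normalized to mass one. A function on $\Oh$ is a pair $f=(f^0,f^1)$.
\item $\rho=(\rho_0,\rho_1)$. For a function $\psi$ on $\Omega$, boldface denotes $\vec\psi=(\psi,U\psi)$.
\item $e_m(x)=e^{2\pi im\cdot x}$ and $Q_N=\Z^n\cap[-N,N]^n$. A polynomial of degree $N$ is a linear combination of the $e_m$, $m\in Q_N$.
\item $U_0e_m=e^{-\pi i\theta|m|^2}e_m$ is the free propagator, and $\Theta^\ell f(x)=f(x-\theta\ell)$ for $\ell\in\Z^n$.
\item Functions are identified with multiplication operators. $\|\cdot\|$ is the operator norm, which for a function is the supremum norm.
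\item $\Ad V(K)=VKV^{-1}$ and $\bar Af=\overline{A\bar f}$.
\item $\E$ is expectation.
\end{itemize}

\section{An algebra for high frequencies}\label{algebra}
Except in Proposition~\ref{sharp}, $\theta$ is irrational. We may assume $\int_\Omega P(x,t)dx=0$ for all $t$, since subtracting a function of $t$ from $P$ multiplies $U$ by a unimodular constant. As operators,
\be\label{comm}
\Theta^\ell e_m=e^{-2\pi i\theta\ell\cdot m}e_m\Theta^\ell ,\qquad
U_0^{\pm1}e_mU_0^{\mp1}=e^{\mp\pi i\theta|m|^2}e_m\Theta^{\pm m}.
\ee
Hence the {\it monomials} $e_m\Theta^\ell U_0^j$ form a group modulo scalars.

\begin{definition}
$\cA_0$ is the algebra of operators on $L^2(\Oh)$ given by $2\times2$ matrices whose entries are finite linear combinations of monomials, and $\cA$ is its norm closure. $\cR\subset\cA$ is the closure of the diagonal matrices which involve only monomials $e_m\Theta^\ell$. For $A\in\cA_0$, the function $\cD A$ on $\Oh$ is obtained by keeping only the diagonal entries and, in them, only the terms with $\ell=0$, $j=0$. Finally,
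$$F=\begin{pmatrix}0&U_0\\U_0&0\end{pmatrix},\qquad\varphi=\Ad F .$$
\end{definition}

Note that $C(\Oh)\subset\cR$ and $\bar F=F^{-1}$. The {\it white noise} of degree $N$ is
$$\zeta=(\#Q_N)^{-1/2}\sum_{m\in Q_N}(z^0_m,z^1_m)\,e_m ,$$
where the real and imaginary parts of all $z_m^i$ are independent standard Gaussians. It has the same law as $\bar\zeta$.

\begin{lemma}\label{diag}
(a) $\cD$ extends to a conditional expectation of $\cA$ onto $C(\Oh)$, that is, a completely positive projection of norm one with $\cD(fAf')=f\cD(A)f'$ for $f,f'\in C(\Oh)$. It commutes with complex conjugation, and $\tau(A)=\int_{\Oh}\cD A$ is a tracial state.

(b) $\varphi^{\pm1}$ preserves $\cR$. It exchanges the two entries and sends $e_m\Theta^\ell$ to a multiple of $e_m\Theta^{\ell\pm m}$. For $K,K'\in\cR$, $j\ne0$ and $f\in C(\Oh)$,
\be\label{Dzero}\cD(KF^jK')=0,\qquad \cD\varphi^{\pm1}f=\Big(\int_\Omega f^1,\int_\Omega f^0\Big).\ee

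(c) If $A,B\in\cA_0$ then $\E[(A\zeta)(B\zeta)]=0$, while $\E[(A\zeta)\overline{(B\zeta)}]\to2\cD(AB^*)$ uniformly on $\Oh$ as $N\to\infty$.
\end{lemma}
\begin{proof}
The operator $\Theta^\ell U_0^j$ is the Fourier multiplier $\exp(-\pi i\theta(j|m|^2+2\ell\cdot m))$. By Weyl's equidistribution theorem, its average over $Q_N$, or over a fixed translate of $Q_N$, tends to zero unless $\ell=0$ and $j=0$. Hence $\cD A$ is the strong limit of the averages of $e_{-m}\,\mathrm{diag}(A)\,e_m$ over $m\in Q_N$. This gives the properties of $\cD$. A product of two monomials contributes to $\tau$ only if it is a scalar, and then the two commute. So $\tau$ is a trace. Part (b) follows from \eqref{comm}.

In (c), the first identity holds since $\E(z^i_m)^2=0$. For the second, take two entries $e_{m'}a$ and $e_{m''}b$, with multipliers $a,b$ as above, acting on the same component of $\zeta$. The covariance is $2e_{m'-m''}$ times the average of $a\bar b$ over $Q_N$, and Weyl's theorem applies again.
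\end{proof}

We shall use the seminorms $\|K\|_p=\tau(|K|^p)^{1/p}$, which extend the $L^p(\Oh)$ norms. They satisfy H\"older's inequality, and $\cD$ and $\varphi^{\pm1}$ are contractions for them [PX].

The potential enters the construction only through the next lemma, which is proved in the Appendix.

\begin{lemma}\label{pot}
There is a rapidly decreasing function $\alpha$ on $\Z^n$ such that $|\langle Ue_m,e_{m+m'}\rangle|\le\alpha(m')$ for all $m,m'$. Moreover, the average of $\sup_\Omega|(U-U_0)e_m|^2$ over $m\in Q_N$ tends to zero as $N\to\infty$.
\end{lemma}

\section{Main results}\label{mainresults}
Let $\Xi_t(x,p)$ be the solution of $\ddot\Xi=\nabla_xP(\Xi,t)$ with initial position $x$ and initial velocity $p$. Let $J_P(x,y)$ be the minimum of the action $\int_0^T[\frac12|\dot\Xi|^2+P]\,dt$ over the orbits in $\Omega$ from $x$ to $y$.

\begin{definition}
A {\em classical transport} from $\rho_0$ to $\rho_1$ is a measure $\nu$ on $\Omega\times\R^n$ such that $[\Xi_0]_\#\nu=\rho_0dx$ and $[\Xi_T]_\#\nu=\rho_1dx$. It is {\em regular} if $\det\partial_p\Xi_T\neq0$ holds $\nu$-a.e.
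\end{definition}

Since $\rho_0dx$ is absolutely continuous, exactly one classical transport $\nu_{opt}$ minimizes the mean action, and the minimum is the Kantorovich cost for $J_P$ [BB]. The measures $[\Xi_t]_\#\nu_{opt}$ form the optimal orbit studied in [W].

A family $\psi_\hbar$ {\it concentrates on} $\nu$ if $\langle \mathrm{Op}_\hbar(f)\psi_\hbar,\psi_\hbar\rangle\to\int f\,d\nu$ for all $f\in C_c^\infty(\Omega\times\R^n)$, where $\mathrm{Op}_\hbar$ is the Weyl quantization. If $\|\psi_\hbar\|_2=1$ and $\nu$ is a probability measure, then Egorov's theorem [Z] shows that the corresponding solutions of \eqref{schro} satisfy
\be\label{limit}|\psi_\hbar(x,t)|^2dx\rightharpoonup[\Xi_t]_\#\nu\qquad\text{for all }t\in[0,T].\ee

\noindent{\bf Main Theorem:} {\it Let $n\ge1$, $T>0$ and $P\in C^\infty(\Omega\times[0,T])$. Let $\rho_0,\rho_1$ be continuous, strictly positive probability densities. Consider the values of $\hbar>0$ for which $2\pi\hbar T$ is irrational.
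\begin{description}
\item{i)} There is $\hbar_0>0$ such that, for each such $\hbar<\hbar_0$, problem {\rm({\bf S})} has a continuum of solutions, no two of which are proportional.
\item{ii)} Let $\nu$ be either $\nu_{opt}$ or any regular classical transport from $\rho_0$ to $\rho_1$. Then there are solutions $\psi_\hbar$ of {\rm({\bf S})} which concentrate on $\nu$ as $\hbar\to0$. In particular \eqref{limit} holds.
\item{iii)} There is $\eps_0>0$, depending only on $n$, such that if $|\rho_i-1|<\eps_0$ for $i=0,1$, then the conclusion of (i) holds for every such $\hbar$.
\end{description}}

The core of the proof is a statement at fixed $\hbar$. Its constant does not depend on $\hbar$, $T$, $P$, or on the Diophantine type of $\theta$.

\begin{theorem}\label{flex}
For $0<s<1$ and $\Lambda\ge1$ there is $\eps=\eps(n,s,\Lambda)\in(0,s]$ with the following property. Let $\theta$ be irrational and let $\rho_0,\rho_1\le\Lambda$ be continuous probability densities. Suppose that $\psi$ and $U\psi$ are continuous and
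\be\label{sub}|\psi|^2\le\rho_0-s,\qquad|U\psi|^2\le\rho_1-s,\qquad\|\psi\|_2^2>1-s-\eps .\ee
Then {\rm({\bf S})} has a continuum of pairwise non-proportional solutions $\psi_*$ with $\|\psi_*-\psi\|_2^2<2s$.
\end{theorem}

The next proposition, proved in the Appendix, shows that the hypotheses are needed.

\begin{proposition}\label{sharp} Let $P=0$.
\begin{description}
\item{(a)} If $\theta$ is rational, there are densities arbitrarily close to $1$ in $C^\infty$ for which {\rm({\bf S})} has no solution.
\item{(b)} If $\theta$ is a Liouville number, there are densities arbitrarily close to $1$ in $C^\infty$ for which no solution belongs to any $H^s(\Omega)$, $s>0$.
\item{(c)} For each irrational $\theta$ there are smooth positive densities for which {\rm({\bf S})} has no solution.
\item{(d)} Let $I_0,I_1$ be closed arcs with $|I_0|+|I_1|<1$, and let $\rho_i$ vanish outside $\{x_1\in I_i\}$. Then {\rm({\bf S})} has no solution for any irrational $\theta$.
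\end{description}
\end{proposition}

\noindent{\bf Remark:} We do not decide whether smooth data admit solutions of finite energy when $\theta$ is Diophantine, nor what happens for rational $\theta$ when $\nabla_xP\not\equiv0$.

\section{Gaussian perturbations}\label{gauss}
A {\it phase} is a function $u\in C(\Oh)$ with $|u|=1$. We associate with it
\be\label{Vdef} g=(u^0,\bar u^1),\qquad V=g^2F,\qquad\beta=\Ad V=\Ad g^2\circ\varphi .\ee
Thus $\beta$ is an automorphism of $\cR$ which preserves $\tau$.

\subsection{Two kinds of noise}
We look for random polynomials $w$ such that $\vec w=(w,Uw)$ is close to $iu\sigma$, with $\sigma$ real. For an integer $L\ge1$ let $\pi_j$ be proportional to $(L-|j|)_+$, normalized so that
$$\sum\pi_j^2=1,\qquad\sum|\pi_j|\le C\sqrt L,\qquad\sum(\pi_j-\pi_{j-1})^2\le CL^{-2},$$
and put $\Pi=\sum\pi_jV^j$. By \eqref{Dzero}, for finitely many scalars $a_j$ and $K,K'\in\cR$,
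\be\label{parseval}\cD\Big(K\big(\textstyle\sum a_jV^j\big)\big(\sum a_jV^j\big)^*K'\Big)=\sum|a_j|^2\,\cD(KK').\ee

\begin{definition}\label{noisedef}
Let $u$ be a phase and $0<\epsilon<1$. Let $u_\epsilon$ be a pair of polynomials within $\epsilon$ of $u$. A {\em noise} consists of a real field $\sigma=\Re(A\zeta)$, where $A\in\cA_0$, and a random polynomial $w$, of one of two kinds.
\begin{description}
\item{(a)} {\em Tangent noise with control} $X=X^*\in\cR$: \ $\|A-\bar gX\Pi\|<\epsilon$ and $w=iu_\epsilon^0\sigma^0$.
\item{(b)} {\em Filling noise with variance} $v\in C(\Oh)$, $v\geq0$: \ $\|A-\sqrt v\|<\epsilon$ and $w=iu_\epsilon^0\sigma^0+iU_0^{-1}(u_\epsilon^1\sigma^1)$.
\end{description}
Its {\em mismatch} is $\mu=\vec w-iu\sigma$.
\end{definition}

We always choose $\epsilon$, $A$ and $u_\epsilon$ first, and then take $N$ large. In particular $w$ has degree $2N$. We write $o_*(1)$ for a quantity whose upper limit as $N\to\infty$ tends to zero with $\epsilon$, all other data being fixed. For functions on $\Oh$ this is meant uniformly, unless another norm is named. Note that $w$ is a real linear function of $\zeta$, and that
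\be\label{opnorm}\|w\|_2^2\le CL\|\zeta\|_2^2 ,\ee
where $C$ depends only on a bound for $\|X\|$ or $\|v\|$.

\begin{lemma}\label{noise}
A tangent noise satisfies $\E\sigma^2=\cD(X^2)+o_*(1)$ and
$$\E|\mu|^2\le C\sum_\pm\cD\big((\beta^{\pm1}X-X)^2\big)+C\|X\|^2L^{-2}+o_*(1).$$
A filling noise satisfies $\E\sigma^2=v+o_*(1)$ and $\E|\mu|^2\le2\int_{\Oh} v+o_*(1)$.
\end{lemma}
\begin{proof}
The variance of $\sigma$ is given by Lemma~\ref{diag}(c) and \eqref{parseval}.

In $w$, the coefficient of each $z^i_m$ or $\bar z^i_m$ is $(\#Q_N)^{-1/2}$ times a bounded combination of exponentials whose frequencies are within a fixed distance of $\pm m$. So $\E|(U-U_0)w|^2\to0$ uniformly, by Lemma~\ref{pot}. We may therefore replace $U$ by $U_0$ in $\mu$, and also $u$ by $u_\epsilon$. Then $\mu$ takes the form $B\zeta+B'\bar\zeta$ with $B,B'\in\cA_0$, and its variance tends to $2\cD(BB^*+B'B'^*)$. This expression is norm continuous in $(A,u_\epsilon)$, so it suffices to evaluate it at $\epsilon=0$.

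For a filling noise we get $\mu=i\big(U_0^{-1}(u^1\sigma^1),U_0(u^0\sigma^0)\big)$. By \eqref{Dzero} its limit variance is $(\int_\Omega v^1,\int_\Omega v^0)$.

For a tangent noise put $W=gFg=\bar gVg$, so that $\bar W=W^{-1}$. We get $\mu^0=0$ and $\mu^1=iu^1\,[(W-1)\sigma]^1$, where
$$2(W-1)\sigma=(W-1)A\zeta+\overline{(W^{-1}-1)A\zeta}.$$
With $A=\bar gX\Pi$ we have
$$(W^{\pm1}-1)A=\bar g(\beta^{\pm1}X-X)V^{\pm1}\Pi+\bar gX(V^{\pm1}-1)\Pi .$$
Now apply \eqref{parseval} to each of the two terms.
\end{proof}

\subsection{Clipping a noise}
The next lemma makes a noise bounded, and nearly zero on a prescribed small set.

\begin{lemma}\label{clip}
Consider a noise satisfying \eqref{opnorm} and $\E|\vec w|^2\le C$ on $\Oh$ for large $N$. Let $S,S'\subset\Oh$ be compact, with $S'$ in the interior of $S$. Let $Y\subset L^2(\Omega)$ be a subspace of finite dimension, and let $\lambda$ be large. Then there is a polynomial $\tilde w\perp Y$, which is an odd function of $\zeta$, such that $|\tilde{\vec w}|\le C'\lambda$ on $\Oh$ for large $N$. As $N\to\infty$, $\sup_{S'}|\tilde{\vec w}|\to0$ uniformly in $\zeta$, and
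$$\limsup\E\|\tilde w-w\|_2^2\le C'L\big(|S|+e^{-\lambda^2/C'}\big).$$
The constant $C'$ and the lower bound for $\lambda$ depend only on $C$ and $n$.
\end{lemma}
\begin{proof}
Write $w=w(z)$, where $z$ is a standard Gaussian vector in $\R^M$ and $M=4\#Q_N$. Then $\|w(z)\|_2^2\le 2CL|z|^2/M$. Place the grid $(8N)^{-1}\Z^n$ on both copies of $\Omega$. Let $Z\subset\R^M$ be the subspace on which $w\perp Y$ and $\vec w=0$ at the grid points in $S$. Since $S$ is compact,
$$\limsup_{N\to\infty} M^{-1}\operatorname{codim}Z\le C'|S| .$$
Let $Z_\lambda\subset Z$ be the symmetric convex set on which the real and imaginary parts of $\vec w$ have modulus at most $\lambda$ at all grid points.

Let $\mathbb P_Z$ be the standard Gaussian measure of $Z$. By \v Sid\'ak's inequality [Si], the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Restriction to $Z$ does not increase variances, so
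$$\log\big(1/\mathbb P_Z(Z_\lambda)\big)\le C'Me^{-\lambda^2/C'}.$$
Talagrand's inequality [T] bounds the squared Wasserstein distance to a standard Gaussian measure by twice the relative entropy. Applied to $\mathbb P_Z$ conditioned on $Z_\lambda$, it gives
$$\E\operatorname{dist}(z,Z_\lambda)^2\le\operatorname{codim}Z+2\log\big(1/\mathbb P_Z(Z_\lambda)\big).$$
Let $\tilde z$ be the point of $Z_\lambda$ nearest to $z$, and set $\tilde w=w(\tilde z)$. It is odd in $z$ and satisfies the $L^2$ estimate.

It remains to pass from the grid to $\Oh$. Let $\vartheta$ be smooth, supported in $(-4,4)^n$ and equal to $1$ on $[-3,3]^n$. Any polynomial $f$ of degree $3N$ satisfies
$$f(x)=\sum_{y\in\text{grid}}f(y)K_N(x-y),\qquad K_N=(8N)^{-n}\sum_m\vartheta(m/N)e_m ,$$
and $|K_N(x)|\le C'(1+N|x|)^{-n-1}$ on $\Omega$. The two pointwise claims follow for $\tilde w$. By Lemma~\ref{pot}, $U\tilde w$ differs uniformly by $O(N^{-1})\|\tilde w\|_2$ from a polynomial of degree $3N$. So they follow for $U\tilde w$ as well.
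\end{proof}

\subsection{The damped linear problem}
For $q\in C(\Oh)$ with $0\le q\le1$, define on $\cR$
$$\Phi_qK=qKq+(1-q^2)\cD K .$$
This map is unital and completely positive, hence a contraction. It commutes with $\Ad G$ for any phase $G$, and satisfies $\cD\Phi_q=\cD$ and $\Phi_q\Phi_{q'}=\Phi_{qq'}$. It will describe the average effect of a random phase. Put
$$\cT=\Phi_q\beta,\qquad\cT_*=\beta^{-1}\Phi_q ,$$
and write $\cT^{(j)}=\cT^j$ for $j\ge0$, $\cT^{(j)}=\cT_*^{|j|}$ for $j<0$.

\begin{lemma}\label{damped}
Assume $q^2\le1-\kappa$, where $0<\kappa<1/2$. Let $r\in C(\Oh)$ be real, with mean zero on each copy of $\Omega$. Then there is $H=H^*\in\cR$ such that
$$\|H\|\le8\|r\|/\kappa,\qquad\|\cT^{(j)}H\|\le2e^{-\kappa^2|j|/2}\|H\|,\qquad\sum_{j\in\Z}\cD\cT^{(j)}H=r .$$
\end{lemma}
\begin{proof}
Let $\cR^\circ$ consist of those $K\in\cR$ for which $\cD K$ has mean zero on each copy. It is invariant under $\beta^{\pm1}$ and $\Phi_q$. By \eqref{Dzero}, $\cD\beta^{\pm1}\cD=0$ on $\cR^\circ$. Since $\Phi_q=\kappa\cD+(1-\kappa)\Phi_{q'}$ with $q'=q/\sqrt{1-\kappa}$, both $\cT^2$ and $\cT_*^2$ have norm at most $1-\kappa^2$ on $\cR^\circ$. This gives the decay for any $H\in\cR^\circ$.

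Set $Z=r+\beta^{-1}r$. Then $\cD Z=r=\cD\beta Z$, so $Z'=(1-\cT)Z$ satisfies $\cD Z'=0$. Define
$$M=\sum_{j\ge0}q^{2j}Z'q^{2j},\qquad H=(1-\cT_*)M .$$
Then $\cD M=0$, $\|M\|\le4\|r\|/\kappa$, and $(1-\cT\cT_*)M=(1-\Phi_q^2)M=Z'$. All these elements are self-adjoint and lie in $\cR^\circ$. Finally,
$$\sum_j\cT^{(j)}H=(1-\cT)^{-1}(1-\cT_*)M+\cT_*M=(1-\cT)^{-1}(1-\cT\cT_*)M=Z .\qedhere$$
\end{proof}

\section{Proof of main results}
\subsection{On the random walk}\label{walk}
In this subsection and the next, $\rho_0,\rho_1$ are continuous probability densities with $1/\Lambda\le\rho\le\Lambda$. The constants $C$, and those in $O(\cdot)$, depend only on $n$ and $\Lambda$.

\begin{definition}
A function $\psi$ is {\em $(s,c)$-admissible} if $\vec\psi$ is continuous and its {\em defect} $d=\rho-|\vec\psi|^2$ satisfies
$$d\ge c/2\ \text{ on }\Oh,\qquad\big|\{|d-s|\ge c^{30}\}\big|<c^{124}.$$
\end{definition}

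\begin{proposition}\label{stage}
There is $c_*=c_*(n,\Lambda)>0$ with the following property. Let $0<c\le c_*$ and $c\le s\le1$. Let $\psi$ be $(s,c)$-admissible, and let $Y\subset L^2(\Omega)$ have finite dimension. Then there is a polynomial $w\perp Y$ such that $\psi+w$ is $(c/4,c/4)$-admissible.
\end{proposition}

We obtain $w$ from a random walk. Set
$$\delta=c^{30},\qquad\eta=c^{31},\qquad L=\lceil1/\eta\rceil,\qquad J=\lceil c^{-8}\rceil .$$
The walk runs in an artificial time, unrelated to $t$. It has four periods, of total duration at most $3$. Each period is cut into equal steps of length between $h/2$ and $h$. To lighten the notation we write $h$ for all these lengths. The number $h$ tends to zero while $c$ and $\psi$ are fixed.

The state at step $k$ consists of a function $\psi_k$, an amplitude $R_k\in C(\Oh)$ and a phase $u_k$. Let $g_k,\beta_k$ correspond to $u_k$ by \eqref{Vdef}. We start from $\psi_0=\psi$, $R_0^2=|\vec\psi|^2+h^{1/4}$, and a phase $u_0$ with $\|\vec\psi-R_0u_0\|_2\le2h^{1/8}$. Such a phase is found by approximating a measurable argument of $\vec\psi$ by a continuous function. At step $k$ we choose a continuous $v_k\ge0$ and a noise $(\sigma_k,w_k)$ for the phase $u_k$, driven by new independent Gaussians, and put
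\be\label{step}
\psi_{k+1}=\psi_k+\sqrt h\,w_k,\qquad R_{k+1}^2=R_k^2+hv_k,\qquad u_{k+1}=u_k\exp\big(i\sqrt h\,\sigma_k/R_k\big).
\ee
The choices are as follows.

\begin{description}
\item{\bf I. Freezing} (duration $s-c/2$). Fix a continuous $b$ with $0\le b\le1$ and $\int_{\Oh} b<\eta^4$, equal to $1$ on the closed set $\{|d-s|\ge\delta\}$. Use the tangent noise with control
$$X_k=(1+B_k)^{-1},\qquad B_k=\eta^{-1}\sum_{j\in\Z}(1-\eta)^{|j|}\beta_k^jb ,$$
and take $v_k=\cD(X_k^2)$.

\item{\bf II. Filling} (duration $1$). Let $R$ be the amplitude at the end of period I. Take $v_k=(\rho-R^2-c/2-2\delta)_+$, and use the filling noise with this variance.

Let $k_0$ be the index at which this period ends, and $d_*=\rho-R_{k_0}^2$. Let $\bar d^0,\bar d^1$ be the means of $d_*$ on the two copies, and put
$$r_0=\frac8c\Big(\bar d^0-\frac c2\Big),\qquad r=\frac8c\big(d_*^0-\bar d^0,\ d_*^1-\bar d^1\big).$$

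\item{\bf III. Mixing} (duration $c/8$). Take $v_k=1$, and use the tangent noise with control $X_k=1$.

\item{\bf IV. Steering} (duration $c/8$). Take $v_k=1+r_0+r$. Put
$$q_{k,l}=\exp\Big(-2h\sum_{k\le i<l}R_i^{-2}\Big).$$
For a step $l$ of this period, let $\cT_l$ and $H_l$ be given by Lemma~\ref{damped} for $\beta=\beta_{k_0}$, $q=q_{k_0,l}$, $\kappa=c/(4\Lambda)$ and the function $r$. Use the tangent noise with control
$$X_l=1+\frac{r_0}2+\frac12\sum_j\chi_j\,\beta_l^jH_l,\qquad\chi_j=\Big(1-\frac{|j|}J\Big)_+ .$$
\end{description}
All amplitudes after step $k_0$, and hence all $\cT_l$ and $H_l$, are already determined at step $k_0$. The control $X_l$ involves the current phase as well.

We write $\E_k$ for expectation given the past before step $k$. At each step only finitely many quantities $o_*(1)$ occur below. We choose $\epsilon$ and $N$, depending on the past, so that all of them are at most $h$. These choices can be made from countable families, and so are measurable. From now on $o(1)$ denotes a number which tends to zero with $h$, or a random function $f$ on $\Oh$ for which $\E\|f\|_2^2$ does so. It is always uniform in the step.

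The analysis consists of three lemmas, valid for $c\le c_*$ and small $h$.

\begin{lemma}\label{ampl}
The walk is well defined. The amplitudes are nondecreasing in $k$, and the last one satisfies $R^2=\rho-c/4+O(\eta^2)$. In periods I, II and III,
\be\label{easy}|\E_k\sigma_k^2-v_k|\le h,\qquad\E_k|\mu_k|^2\le C\eta^2 .\ee
In periods III and IV we have $1/(2\Lambda)\le R_k^2\le\Lambda$ and $\|X_k-1\|\le Cc^{20}$. Moreover $\|H_l\|\le Cc^{28}$.
\end{lemma}

The second lemma says that, after mixing, $\beta_l$ acts like its damped version.

\begin{lemma}\label{average}
Let $l$ be a step of period IV, and write $\beta=\beta_l$, $\cT=\cT_l$, $H=H_l$. If $j\ge1$, $i\ge0$ and $i+j\le J$, then on $\Oh$
\begin{align}
|\cD\beta^jH-\cD\cT^jH|&\le Cc^{40}+o(1),\label{av1}\\
|\cD\beta^j(H\beta^iH)-\cD\cT^j(H\cT^iH)|&\le Cc^{68}+o(1).\label{av2}
\end{align}
The same holds with $\beta^{-1},\cT_*$ in place of $\beta,\cT$.
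\end{lemma}

The third says that $\vec\psi_k$ follows the prescribed amplitude.

\begin{lemma}\label{track}
Let $\cE_k=\vec\psi_k-R_ku_k$. For each fixed $\gamma\ge C\eta$ and all $k$,
$$\E\big|\{|\cE_k|\ge\gamma\}\big|\le4\exp\big(-\gamma^2/(C\eta^2)\big)+o(1).$$
\end{lemma}

\subsection{Proof of auxiliary results}\label{aux}
\begin{proof} (of Lemma~\ref{ampl}).
In period I, shifting the index in the series for $B_k$ gives
$$(1-\eta)B_k\le\beta_k^{\pm1}B_k\le(1-\eta)^{-1}B_k .$$
Inversion reverses the order of positive operators. So $\beta_k^{\pm1}X_k-X_k$ lies between two functions of $B_k$ of size $O(\eta)$, and has norm $O(\eta)$. Lemma~\ref{noise} now gives \eqref{easy}.

Next, $X_k^2\le X_k\le(1+b/\eta)^{-1}$ and $1-X_k^2\le2B_k$. Hence
$$0\le v_k\le1,\qquad v_k\le\eta\ \text{ on }\{b=1\},\qquad\int_{\Oh}(1-v_k)\le2\tau(B_k)\le4\eta^2 .$$
At the end of period I,
\be\label{endI}\rho-R^2=d-h^{1/4}-(s-c/2)+h\sum_k(1-v_k).\ee
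This is at least $c/2-2\delta$ everywhere. Where $|d-s|<\delta$ the bound follows from \eqref{endI}. Elsewhere it follows from $d\ge c/2$ and $v_k\le\eta$.

By \eqref{endI}, the variance used in period II is at most $h\sum(1-v_k)+\Lambda b$, so its integral is $O(\eta^2)$. It is also at most $\Lambda$. Thus \eqref{easy} holds in period II. In period III it is immediate from Lemma~\ref{noise}.

By construction $|d_*-c/2|\le2\delta$, so $|r_0|+\|r\|\le Cc^{29}$, and $v_k>0$ in period IV. Since $U$ is unitary, $d$ has the same mean on both copies. Therefore $\bar d^1-\bar d^0=O(\eta^2)$. The last value of $\rho-R^2$ on the copy $i$ is $c/4+\bar d^i-\bar d^0$, as claimed. The bounds on $R_k$ follow by monotonicity.

In period IV we have $q_{k_0,l}^2\le e^{-c/(2\Lambda)}\le1-\kappa$. So Lemma~\ref{damped} applies and gives $\|H_l\|\le Cc^{28}$. Hence $\|X_l-1\|\le CJc^{28}\le Cc^{20}$.
\end{proof}

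\begin{proof} (of Lemma~\ref{average}).
We prove \eqref{av2}, replacing the damping by the actual noise one step at a time. For $k_0\le k\le l$ let $\Gamma_k=\Ad g_k^2\circ\Phi_{q_{k,l}}$. Then $\Gamma_{k_0}\varphi=\cT$, $\Gamma_l\varphi=\beta$ and $\cD\Gamma_k=\cD$. Define
\be\label{word}{\cal W}(\Gamma)=\cD\,\varphi\,(\Gamma\varphi)^{j-1}\big(H\,(\Gamma\varphi)^iH\big).\ee
We have to compare ${\cal W}(\Gamma_l)$ with ${\cal W}(\Gamma_{k_0})$. The letter $\Gamma$ occurs fewer than $J$ times in \eqref{word}. Call the number of letters $\varphi$ to the left of an occurrence its {\it depth}. The depths are positive and distinct.

Fix $k<l$. Put $\Gamma'=\Ad g_k^2\circ\Phi_{q_{k+1,l}}$, and let $\xi=\pm2\sigma_k/R_k$, with the plus sign on the copy $0$ and the minus sign on the copy $1$. By \eqref{step},
$$\Gamma_{k+1}=\Gamma'\circ\Ad e^{i\sqrt h\xi},\qquad\Gamma_k=\Gamma'\circ(1+h{\cal L})+O(h^2),$$
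where
$${\cal L}K=4R_k^{-2}\cD K-2R_k^{-2}K-2KR_k^{-2}.$$
Expanding around $\Gamma'$ gives
\be\label{taylor}{\cal W}(\Gamma_{k+1})-{\cal W}(\Gamma_k)=\sqrt h\,Y_1+h(Y_2+Y_3)+\text{remainder}.\ee
The terms are sums of words ${\cal W}(\Gamma')$ with maps inserted to the right of occurrences of $\Gamma'$:
\begin{itemize}
\item in $Y_1$, the map $i[\xi,\cdot]$ at one occurrence;
\item in $Y_2$, the map $i[\xi,\cdot]$ at two different occurrences;
\item in $Y_3$, the map $-\frac12[\xi,[\xi,\cdot]]-{\cal L}$ at one occurrence.
\end{itemize}
Let $C_c$ denote constants which may also depend on $c$. By H\"older's inequality, $\|Y_2\|_2+\|Y_3\|_2\le C_c(1+\|\xi\|_4^2)$. Likewise, by the integral form of Taylor's formula, the remainder has $L^2$ norm at most $C_ch^{3/2}(1+\|\xi\|_6^3)$. The field $\xi$ is conditionally Gaussian with bounded variance, so $\E_k\|\xi\|_6^6\le C$. Hence the sum of the remainders over $k$ is $o(1)$. By orthogonality of martingale differences, so is the sum of the terms $h(Y_2+Y_3)-h\E_k(Y_2+Y_3)$. It remains to estimate $Y_1$, $\E_kY_2$ and $\E_kY_3$.

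{\it The terms $Y_1$ and $\E_kY_2$.} Fix the operator $A\in\cA_0$ which defines $\sigma=\sigma_k$. The Fourier coefficients of the components of $\sigma$ satisfy
\be\label{fourier}\E_k|\hat\sigma(m)|^2\le C_AN^{-n},\qquad\E_k\big[\hat\sigma(m)\hat\sigma(m')\big]=0\ \text{ if }|m+m'|>C_A .\ee
The words are built from $\sigma$, $\varphi$, $\cD$ and multiplications by the elements $H$, $g_k^{\pm2}$, $q_{k+1,l}$, $\pm2/R_k$ of $\cR$, which do not depend on $N$. Approximate these elements in norm by finite sums of monomials. By H\"older's inequality, the resulting errors in $Y_1$ and $Y_2$ are small in mean square, uniformly in $N$. So we may assume that they are such sums.

Now follow the index $(m,\ell)$ of a monomial $e_m\Theta^\ell$ through a word. A fixed factor changes it by a bounded amount, $\varphi$ changes it to $(m,\ell+m)$, and $\cD$ kills the monomial unless $\ell=0$. Consequently a mode $e_m$ of $\sigma$, inserted at depth $a$, survives the last $\cD$ only if $am$ is bounded independently of $N$. Since $a\geq1$, boundedly many modes contribute to $Y_1$. By \eqref{fourier}, $\E_k\|Y_1\|_2^2\to0$ as $N\to\infty$.

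Similarly, modes $e_m,e_{m'}$ inserted at depths $a\ne a'$ survive only if $am+a'm'$ is bounded. By \eqref{fourier} they contribute to $\E_kY_2$ only if $m+m'$ is bounded as well. Then both $m$ and $m'$ are bounded, so $\|\E_kY_2\|_2\to0$. By our choice of $N$, both $(\E_k\|Y_1\|_2^2)^{1/2}$ and $\|\E_kY_2\|_2$ are at most $h$. The total contribution of these terms is $o(1)$.

{\it The term $\E_kY_3$.} Choose $A_0\in\cA_0$ within $\epsilon$ of $\bar g_k\Pi$. Write $\xi=\xi_0+\xi_1$, where $\xi_0=\pm2\Re(A_0\zeta)/R_k$. By Lemma~\ref{diag}(c), \eqref{parseval} and Lemma~\ref{ampl},
$$\E_k\xi_1^2\le C\|X_k-1\|^2+o_*(1)\le Cc^{40},$$
and, for each fixed $\ell$,
$$\E_k\big[\xi_0(x)\xi_0(x-\theta\ell)\big]=4R_k^{-2}(x)\,{\bf 1}_{\ell=0}+o_*(1).$$
For real random fields $\xi',\xi''$, the Cauchy--Schwarz inequality gives
$$\|\E_k[\xi'K\xi'']\|\le\|\E_k\xi'^2\|^{1/2}\,\|K\|\,\|\E_k\xi''^2\|^{1/2}.$$
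It follows that $\E_k[\xi_0K\xi_0]=4R_k^{-2}\cD K+o_*(1)$ in norm, first for monomials and then, by density, for each fixed $K\in\cR$. The terms containing $\xi_1$ have norm at most $Cc^{20}\|K\|$. Using this also for $K=1$, we obtain
$$\big\|-\tfrac12\E_k[\xi,[\xi,K]]-{\cal L}K\big\|\le Cc^{20}\|K\|+o_*(1).$$
We apply this to the part $K$ of the word to the right of the insertion, which is determined by the past. Since $\Gamma'$, $\varphi$ and $\cD$ are contractions in norm,
$$\|\E_kY_3\|\le CJc^{20}\|H\|^2+h\le Cc^{68}.$$
Summing \eqref{taylor} over $k$ proves \eqref{av2}.

For \eqref{av1} use the word $\cD\varphi(\Gamma\varphi)^{j-1}H$. The last bound then becomes $CJc^{20}\|H\|+h\le Cc^{40}$. For the inverse powers take $\Gamma_k=\Ad\bar g_k^2\circ\Phi_{q_{k,l}}$ and the words
$$\cD(\varphi^{-1}\Gamma)^jH,\qquad\cD(\varphi^{-1}\Gamma)^j\big(H(\varphi^{-1}\Gamma)^iH\big).$$
The depths are again positive and distinct, so the same proof applies.
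\end{proof}

\begin{proof} (of Lemma~\ref{track}).
We first show that in period IV
\be\label{hard}|\E_l\sigma_l^2-v_l|\le C\eta+o(1),\qquad\E_l|\mu_l|^2\le C\eta^2+o(1).\ee
Drop the index $l$. Since $\|X-1\|^2\le Cc^{40}$, \eqref{av1} gives
$$\cD(X^2)=1+r_0+\sum_j\chi_j\cD\cT^{(j)}H+O(Jc^{40})+o(1).$$
By Lemma~\ref{damped}, the sum differs from $r$ by at most
$$\sum_j\frac{|j|}J\|\cT^{(j)}H\|\le\frac{C\|H\|}{J\kappa^4}\le Cc^{32}.$$
With Lemma~\ref{noise} this proves the first estimate in \eqref{hard}.

Next, $\beta^{\pm1}X-X=\sum_{|j|\le J}a_j\beta^jH$ with real $|a_j|\le1/J$. Split this sum as $K_++K_0+K_-$ according to the sign of $j$. Its square is at most $3(K_+^2+K_0^2+K_-^2)$, and $\|K_0\|\le\eta$. The element $\beta^jH\cdot\beta^{j+i}H$ equals $\beta^j(H\beta^iH)$, and the product in the reverse order is its adjoint. Hence, by \eqref{av2} and Lemma~\ref{damped},
$$\cD(K_+^2)\le\frac2J\sum_{i\ge0}\|H\|\,\|\cT^iH\|+Cc^{68}+o(1)\le\frac{Cc^{56}}{J\kappa^2}+Cc^{68}+o(1)\le C\eta^2+o(1).$$
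The same holds for $K_-$. Lemma~\ref{noise} now gives the second estimate in \eqref{hard}.

In all periods $R_k\ge h^{1/8}$, while $v_k$ and $\E_k\sigma_k^2$ are bounded by $C$. Expanding \eqref{step}, we find
$$\cE_{k+1}-\cE_k=\sqrt h\,\mu_k+hu_k\frac{\sigma_k^2-\E_k\sigma_k^2}{2R_k}+hu_k\frac{\E_k\sigma_k^2-v_k}{2R_k}+O\big(h^{5/4}(1+|\sigma_k|^3)\big).$$
We have $\cE_0=o(1)$, and the last terms sum to $o(1)$. The second terms are martingale differences of mean square $O(h^{7/4})$, so they also sum to $o(1)$. The third terms sum to $O(\eta)+o(1)$, by \eqref{easy}, \eqref{hard} and the lower bound on $R_k$ in period IV.

Finally, fix $x\in\Oh$. Let $C_1$ be a constant for which the bounds on $\E_k|\mu_k|^2$ in \eqref{easy} and \eqref{hard} hold. Split $\sum\sqrt h\,\mu_k(x)$ into two martingales, according to whether or not $\E_k|\mu_k(x)|^2\le2C_1\eta^2$. Where this fails, the variance is at most twice the term $o(1)$ in \eqref{hard}. So the second martingale is $o(1)$. The first has conditionally Gaussian increments of total variance at most $6C_1\eta^2$. By the exponential Chebyshev inequality, applied to its real and imaginary parts, its modulus exceeds $\gamma/3$ with probability at most $4\exp(-\gamma^2/(C\eta^2))$. Integrating in $x$, and using Chebyshev's inequality for the terms $o(1)$, proves the lemma.
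\end{proof}

\begin{proof} (of Proposition~\ref{stage}).
The walk may exceed $\rho$ on a small set, so we run a clipped copy alongside it. Let $\bar R=(\rho-c/8)^{1/2}$. By Lemma~\ref{ampl} there is $\gamma=c/C$ such that $R_k\le\bar R-5\gamma$ for all $k$. Put
$$\tilde\psi_0=\psi,\qquad\tilde\psi_{k+1}=\tilde\psi_k+\sqrt h\,\tilde w_k ,$$
where $\tilde w_k$ is given by Lemma~\ref{clip} with $\lambda=h^{-1/4}$ and
$$S_k=\{|\tilde{\vec\psi}_k|\ge\bar R-3\gamma\},\qquad S_k'=\{|\tilde{\vec\psi}_k|\ge\bar R-2\gamma\}.$$
That lemma applies because $\E_k|\vec w_k|^2\le C$, by Lemma~\ref{noise}. At each step we take $N$ so large that $|\tilde{\vec w}_k|\le h$ on $S_k'$ and the $L^2$ estimate of Lemma~\ref{clip} holds up to $h$. One step then changes $\tilde{\vec\psi}_k$ by at most $Ch^{1/4}$ anywhere, and by at most $h^{3/2}$ on $S_k'$. By induction, for every realization,
\be\label{barrier}|\tilde{\vec\psi}_k|\le\bar R-2\gamma+Ch^{1/4}+kh^{3/2}\le\bar R .\ee

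Let $D_k=\E\|\tilde\psi_k-\psi_k\|_2^2$. On $S_k$ either $|\cE_k|\ge\gamma$ or $|\tilde{\vec\psi}_k-\vec\psi_k|\ge\gamma$. Moreover $\tilde w_k-w_k$ is odd in the new Gaussians, so it is a martingale difference. Lemmas~\ref{clip} and~\ref{track} therefore give
$$D_{k+1}\le D_k+ChL\Big(\gamma^{-2}D_k+e^{-\gamma^2/(C\eta^2)}+o(1)\Big).$$
Here $L\gamma^{-2}\le Cc^{-33}$, whereas $\gamma^2/\eta^2\ge c^{-60}/C$. By Gronwall's inequality, for $c\le c_*$,
$$D_k\le e^{Cc^{-33}}\big(e^{-c^{-60}/C}+o(1)\big)\le e^{-1/c}+o(1).$$

Let $k$ be the last index and let $d'$ be the defect of $\tilde\psi_k$. By \eqref{barrier}, $d'\ge c/8$. By Lemma~\ref{ampl},
$$|d'-c/4|\le C\big(\eta^2+|\cE_k|+|\tilde{\vec\psi}_k-\vec\psi_k|\big).$$
Use Lemma~\ref{track} at the level $\delta/C$, and recall that $\delta/\eta=1/c$. We obtain
$$\E\big|\{|d'-c/4|\ge(c/4)^{30}\}\big|\le4e^{-1/(Cc^2)}+C\delta^{-2}e^{-1/c}+o(1).$$
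This is less than $(c/4)^{124}$ if $c_*$ is small and then $h$ is small. So some realization of $\tilde\psi_k$ is $(c/4,c/4)$-admissible, and $w=\tilde\psi_k-\psi$ is a polynomial orthogonal to $Y$.
\end{proof}

\subsection{Proof of the main Theorem}\label{final}
\begin{proof} (of Theorem~\ref{flex}).
By \eqref{sub} we have $\rho\ge s$, so after increasing $\Lambda$ we may assume $\rho\ge1/\Lambda$. Take $c=\min(s,c_*)$ and $\eps=\min(c^{154},1-s)$. Then $\psi\ne0$, and its defect satisfies $d\ge s$ and $\int_{\Oh}(d-s)<\eps$. By Markov's inequality $\psi$ is $(s,c)$-admissible.

We build a binary tree with root $\psi$, one vertex at a time. Each child is obtained from its parent by Proposition~\ref{stage}, with $Y$ spanned by $\psi$ and all increments chosen so far. A vertex of generation $j\ge1$ is $(4^{-j}c,4^{-j}c)$-admissible. No increment vanishes, since the defects of a parent and of its child are close to different constants on most of $\Oh$.

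Along a branch the increments are orthogonal and the $L^2$ norms stay below $1$. So the branch converges in $L^2$ to some $\psi_*$. The defects lie between $0$ and $\Lambda$ and tend to zero in measure, so $\psi_*$ solves ({\bf S}). Since $\psi_*-\psi\perp\psi$, we have $\|\psi_*-\psi\|_2^2=1-\|\psi\|_2^2<2s$. By orthogonality, different branches have different limits. All the limits have the same nonzero projection on $\psi$, so no two are proportional.
\end{proof}

The approximate solutions are supplied by the following lemma, proved in the Appendix.

\begin{lemma}\label{wkb}
Let $f_0,f_1$ be continuous and positive, with the same integral, and let $\nu'$ be a regular classical transport from $f_0$ to $f_1$. Let $\eps>0$ and a weak neighborhood of $\nu'$ be given. Then for all small $\hbar$ there are smooth functions $\psi_\hbar$ with
$$|\psi_\hbar|^2\le f_0,\qquad|U\psi_\hbar|^2\le f_1,\qquad\|\psi_\hbar\|_2^2>\int_\Omega f_0-\eps ,$$
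which concentrate on a measure in that neighborhood.
\end{lemma}

We also need one observation. A finite absolutely continuous measure on $\Omega\times\Omega$ {\it lifts} to a regular classical transport between its marginals, by a measurable selection of minimizing orbits. Indeed, by Sard's theorem, for each $x$ almost every $y$ is a regular value of $\Xi_T(x,\cdot)$.

\begin{description}
\item{i)} Let $\nu$ be any regular classical transport from $\rho_0$ to $\rho_1$. One exists, since we may lift the product measure. Choose $\Lambda$ with $1/\Lambda<\rho\le\Lambda$, and let $0<s<1/\Lambda$. Let $\nu''$ be the lift of the product coupling of $s(\Lambda\rho_0-1)$ and $s(\Lambda\rho_1-1)$. Then
$$\nu'=(1-\Lambda s)\nu+\nu''$$
is a regular transport from $\rho_0-s$ to $\rho_1-s$. Apply Lemma~\ref{wkb} with $\eps=\eps(n,s,\Lambda)$, which does not depend on $\hbar$. For all small $\hbar$ we get a function satisfying \eqref{sub}, and Theorem~\ref{flex} applies.

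\item{ii)} The solutions just obtained are within $\sqrt{2s}$, in $L^2$, of functions which concentrate as close to $\nu'$ as we wish. Moreover $\nu'\to\nu$ as $s\to0$, and the operators $\mathrm{Op}_\hbar(f)$ are bounded uniformly in $\hbar$. Letting $s$ tend to zero slowly with $\hbar$ proves the claim for regular $\nu$.

By the same diagonal argument, it remains to approximate $\nu_{opt}$ by regular transports. Cut $\Omega$ into small cubes. On each product of two cubes, replace the optimal Kantorovich plan by the multiple of $\rho_0(x)\rho_1(y)\,dx\,dy$ which has the same mass. The new plans are absolutely continuous and have the same marginals, and they converge to the optimal plan as the cubes shrink. Their lifts are regular, and are supported in a fixed compact set because minimizing orbits have bounded velocities. Since $J_P$ is continuous, any weak limit of the lifts has minimal mean action. So it equals $\nu_{opt}$.

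\item{iii)} Let $\eps=\eps(n,\frac12,2)$. Choose $0<\eps_0<\frac12$ so small that
$$a^2:=\frac{1/2-\eps_0}{(1+\eps_0)^2}>\frac12-\eps .$$
By Lemma~\ref{pot} there is $m$ with $|Ue_m|\le1+\eps_0$ on $\Omega$. Then $\psi=ae_m$ satisfies \eqref{sub} with $s=\frac12$, and Theorem~\ref{flex} applies. \hfill$\Box$
\end{description}

\section{Appendix}
\begin{proof} (of Lemma~\ref{pot}).
Expand $(U-U_0)e_m$ in the Dyson series, and expand each factor $P$ in Fourier series. We obtain a sum over $j\ge1$ and over nonzero $m_1,\dots,m_j\in\Z^n$. The corresponding term is $e_{m+m_1+\dots+m_j}$ times a coefficient of modulus
$$\Big|\int_{0<t_1<\dots<t_j<T}f(t_1,\dots,t_j)\exp\Big(4\pi^2i\hbar\sum_at_a\,m_a\cdot m\Big)\,dt\Big| ,$$
where $f$ does not depend on $m$ and $|f|=\hbar^{-j}\prod_a|\hat P(m_a,t_a)|$. For each $p\geq0$, the $L^1$ norms of these functions, weighted by $(1+|\sum m_a|)^p$, have sum at most
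$$\exp\Big(\hbar^{-1}\int_0^T\sum_{m'}(1+|m'|)^p|\hat P(m',t)|\,dt\Big)<\infty .$$
This proves the first claim. By the Riemann--Lebesgue lemma, each coefficient tends to zero as $|m_1\cdot m|\to\infty$. Since $m_1\ne0$, the average of its modulus over $Q_N$ tends to zero. The second claim follows by dominated convergence, because $\sup_\Omega|(U-U_0)e_m|$ is bounded in $m$.
\end{proof}

\begin{proof} (of Lemma~\ref{wkb}).
We use the following case of Maslov's theorem on the semiclassical Cauchy problem [MF]. Let $S$ be smooth and real on a small closed cube, and suppose that $x\mapsto\Xi_T(x,\nabla S(x))$ is a diffeomorphism of the cube onto its image. Let $a$ be smooth and supported inside the cube. Then $|U(ae^{iS/\hbar})|^2$ converges uniformly, as $\hbar\to0$, to the density of the image of $|a|^2dx$ under this map. Caustics at intermediate times are allowed.

Let $\epsilon>0$ be small. Write ${\sf A}=\partial_x\Xi_T$ and ${\sf B}=\partial_p\Xi_T$. Choose a compact set on which ${\sf B}$ is invertible and which carries all but $\epsilon$ of $\nu'$. Cover it by finitely many open sets $O_\alpha$ of diameter less than $\epsilon$, each mapped diffeomorphically by $(\Xi_0,\Xi_T)$ onto a product of two balls. Take them so small that on $O_\alpha$ the quantities $f_0(\Xi_0)$, $f_1(\Xi_T)$, ${\sf B}$ agree with constants $f_{0\alpha}$, $f_{1\alpha}$, ${\sf B}_\alpha$ up to relative error $\epsilon$. For ${\sf B}$ this means $\|{\sf B}_\alpha^{-1}{\sf B}-I\|<\epsilon$. Write the restriction of $\nu'$ to the compact set as $\sum\nu_\alpha$, with $\nu_\alpha$ carried by $O_\alpha$. Let $M_\alpha$ be the mass of $\nu_\alpha$, and discard the indices with $M_\alpha=0$.

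There are disjoint open sets $G_{0\alpha}$, each inside the first ball of index $\alpha$, with $\int_{G_{0\alpha}}f_0=(1+O(\epsilon))M_\alpha$. To find them, cut $\Omega$ into very small cubes. In each cube take disjoint open slabs, one for each $\alpha$, whose $f_0$-masses are the masses given to the cube by $[\Xi_0]_\#\nu_\alpha$. Then keep the slabs of index $\alpha$ in those cubes which lie inside the ball. Construct disjoint sets $G_{1\alpha}$ in the second balls in the same way.

Define $t_\alpha>0$ by $t_\alpha^n|\det{\sf B}_\alpha|=f_{0\alpha}/f_{1\alpha}$. For small $r>0$, consider the cubes of the lattice $r\Z^n$ contained in $G_{0\alpha}$, and the cells of the lattice $rt_\alpha{\sf B}_\alpha\Z^n$ contained in $G_{1\alpha}$. Both families have $(1+O(\epsilon))M_\alpha/(f_{0\alpha}r^n)$ members. Match as many cubes with cells as possible.

For a matched pair with centers $x,y$, there is $(x,p)\in O_\alpha$ with $\Xi_T(x,p)=y$. The flow is symplectic, so ${\sf B}^{-1}{\sf A}$ is symmetric. Let $S$ be the quadratic function on the cube with gradient $p$ at $x$ and Hessian $t_\alpha I-{\sf B}^{-1}{\sf A}(x,p)$. The differential of $\Xi_T(\cdot,\nabla S)$ at $x$ is then $t_\alpha{\sf B}(x,p)$. If $r$ is small, the differential agrees with $t_\alpha{\sf B}_\alpha$ up to relative error $2\epsilon$ on the whole cube. So the concentric cube of side $(1-C\epsilon)r$ is mapped diffeomorphically into the interior of the matched cell.

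Choose a smooth real $a$, supported inside this smaller cube, with $a^2\le(1-C\epsilon)f_{0\alpha}$ and with equality on all but a fraction $O(\epsilon)$ of the cube. Let $\psi_\hbar$ be the sum of the functions $ae^{iS/\hbar}$ over all matched pairs. Their supports are disjoint, and so are the images of the supports. If $C=C(n)$ is large, then $|\psi_\hbar|^2\le f_0$, and the uniform limit of $|U\psi_\hbar|^2$ is at most $(1-\epsilon)f_1$. Hence $|U\psi_\hbar|^2\le f_1$ for small $\hbar$.

Finally, $\psi_\hbar$ concentrates on the sum of the measures $a^2dx$ placed on the graphs of $\nabla S$. The part of index $\alpha$ has mass $(1+O(\epsilon))M_\alpha$ and lies within $\epsilon$ of $O_\alpha$. Taking $\epsilon$ small proves the lemma.
\end{proof}

\begin{proof} (of Proposition~\ref{sharp}).
Let $\psi$ solve ({\bf S}) with $U=U_0$. By \eqref{comm},
$$\int_\Omega e_m\rho_1=e^{\pi i\theta|m|^2}\langle e_m\Theta^{-m}\psi,\psi\rangle .$$
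If $\rho_0=1$ and $m\ne0$, then $\langle e_m\psi,\psi\rangle=0$, and so
\be\label{obstruct}\Big|\int_\Omega e_m\rho_1\Big|\le\|\psi(\cdot+\theta m)-\psi\|_2 .\ee

(a) Choose $m\ne0$ with $\theta m\in\Z^n$. Then $\rho_0=1$, $\rho_1=1+\eps\cos(2\pi m\cdot x)$ violate \eqref{obstruct}.

(b) Choose increasing integers $b_j\ge2$ with $\operatorname{dist}(\theta b_j,\Z)\le b_j^{-j^2}$. Take $\rho_0=1$ and the smooth density $\rho_1=1+\eps\sum_{j\geq1}b_j^{-j}\cos(2\pi b_jx_1)$. If $\psi\in H^s$ with $0<s\le1$, then \eqref{obstruct} gives $\eps b_j^{-j}\le Cb_j^{-sj^2}$ for all $j$, which is impossible.

For the last two parts let $m=(1,0,\dots,0)$, and consider the unitary operators $W_0=e_m$ and $W_1=U_0^{-1}e_mU_0$. By \eqref{comm}, $W_1W_0=e^{2\pi i\theta}W_0W_1$.

(c) We have
$$|1-e^{2\pi i\theta}|=\big\|[W_0-1,W_1-1]\psi\big\|_2\le2\sum_{i=0,1}\Big(\int_\Omega|e_m-1|^2\rho_i\Big)^{1/2}.$$
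This fails if both densities are sufficiently concentrated near $\{x_1=0\}$.

(d) Put $a_j(x)=(W_1^j\psi)(x)$, so that $|a_j(x)|=|\psi(x+j\theta m)|$. For almost every $x$ we have $\sum_j|a_j(x)|^2/(1+j^2)<\infty$, and so $f\mapsto\sum_j\hat f(j)a_j(x)$ is a distribution on the circle. Its value at a smooth $f$ is $U_0^{-1}\big(f(x_1)U_0\psi\big)$ evaluated at $x$. Testing with a countable dense family of $f$ supported off $I_1$, we see that for almost every $x$ this distribution is supported in $I_1$.

By the Paley--Wiener--Schwartz theorem, $|a_j(x)|=|G(j)|$ for an entire function $G$ with
$$|G(z)|\le C(1+|z|)^Ce^{\pi|I_1||\operatorname{Im}z|}.$$
By Jensen's formula, such a function vanishes identically if it vanishes on a set of integers of density greater than $|I_1|$. But $a_j(x)=0$ whenever $x_1+j\theta\notin I_0$, and these $j$ have density $1-|I_0|>|I_1|$. Hence $\psi(x)=a_0(x)=0$ almost everywhere, a contradiction.
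\end{proof}

\begin{center}{\bf References}\end{center}
\begin{description}
\item{[B]} Y. Brenier: {\it Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. {\bf 44} (1991), 375--417.
\item{[BB]} P. Bernard \& B. Buffoni: {\it Optimal mass transportation and Mather theory}, J. Eur. Math. Soc. {\bf 9} (2007), 85--121.
\item{[DS]} C. De Lellis \& L. Sz\'ekelyhidi: {\it The Euler equations as a differential inclusion}, Ann. of Math. {\bf 170} (2009), 1417--1436.
\item{[G]} J. Gemmer, S. Venkataramani, C. Durfee \& J. Moloney: {\it Optical beam shaping and diffraction free waves: a variational approach}, arXiv:1307.6289.
\item{[IW]} M. Idel \& M. Wolf: {\it Sinkhorn normal form for unitary matrices}, Linear Algebra Appl. {\bf 471} (2015), 76--84.
\item{[J]} P. Jaming: {\it Phase retrieval for solutions of the Schr\"odinger equations}, arXiv:2503.22447.
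\item{[K]} J.-P. Kahane: {\it Sur les polyn\^omes \`a coefficients unimodulaires}, Bull. London Math. Soc. {\bf 12} (1980), 321--342.
\item{[L]} C. L\'eonard: {\it A survey of the Schr\"odinger problem and some of its connections with optimal transport}, Discrete Contin. Dyn. Syst. {\bf 34} (2014), 1533--1574.
\item{[LM]} S. Lovett \& R. Meka: {\it Constructive discrepancy minimization by walking on the edges}, SIAM J. Comput. {\bf 44} (2015), 1573--1582.
\item{[MF]} V. P. Maslov \& M. V. Fedoriuk: {\it Semi-Classical Approximation in Quantum Mechanics}, Reidel, 1981.
\item{[N]} J. Nash: {\it $C^1$ isometric imbeddings}, Ann. of Math. {\bf 60} (1954), 383--396.
\item{[PRT]} B. Pineau, J. P. G. Ramos \& M. A. Taylor: {\it Phase retrieval for Schr\"odinger evolutions}, arXiv:2609.30511.
\item{[PX]} G. Pisier \& Q. Xu: {\it Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003.
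\item{[R]} T. Rothvoss: {\it Constructive discrepancy minimization for convex sets}, SIAM J. Comput. {\bf 46} (2017), 224--234.
\item{[Si]} Z. \v Sid\'ak: {\it Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. {\bf 62} (1967), 626--633.
\item{[Sw]} H. Swan, A. Torchylo, M. Van de Graaff, J. Rudolph \& J. Hogan: {\it High-fidelity holographic beam shaping with optimal transport and phase diversity}, arXiv:2408.17025.
\item{[T]} M. Talagrand: {\it Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. {\bf 6} (1996), 587--600.
\item{[W]} G. Wolansky: {\it Optimal transportation in the presence of a prescribed pressure field}, arXiv preprint, June 2003.
\item{[Z]} M. Zworski: {\it Semiclassical Analysis}, Graduate Studies in Math. {\bf 138}, AMS, 2012.
\end{description}
\end{document}
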